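# Specular points of a Gaussian wave: variance and central limit theorem from one pair count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the variance asymptotics and the central limit theorem of Azaïs, León and Wschebor for the number of specular points of a finitely dependent Gaussian process. Both follow from one exact formula for the expected number of pairs of specular points at a given distance. The proof needs less smoothness than the original and no fourth-moment hypothesis. It also shows that the limiting variance is positive and gives a rate of convergence. The published value of the limiting variance is incorrect in general, and we correct it.

## 1. Introduction

Let $W$ be a nonzero centered stationary Gaussian process on $\mathbb R$ whose covariance $\Gamma$ vanishes outside $[-\delta,\delta]$. Write $\lambda_2,\lambda_4,\dots$ for its spectral moments. For $k>0$, the number of specular points in the Longuet-Higgins approximation is
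$$S=\#\{x\in\mathbb R: W'(x)=kx\}.$$

**Theorem.** *Suppose that $W$ has $C^2$ paths and $\lambda_6<\infty$. (Both hold if $W$ has $C^3$ paths.) Put $m_0=\sqrt{2\lambda_4/\pi}$ and*
$$\theta=m_0-\frac{2\delta\lambda_4}{\sqrt{\pi^3\lambda_2}}+\int_{-\delta}^{\delta}\frac{\mathbb E\big[\,|W''(0)W''(z)|\;\big|\;W'(0)=W'(z)\big]}{\sqrt{4\pi(\lambda_2+\Gamma''(z))}}\,dz. \tag{1}$$
*Then $0<\theta<\infty$ and, as $k\to0$,*
$$\operatorname{Var}S=\frac\theta k+O(1),\qquad \frac{S-m_0/k}{\sqrt{\theta/k}}\Longrightarrow N(0,1).$$
*The convergence holds at rate $O(\sqrt k\log(1/k))$ in Wasserstein distance.*

### Previous results

Longuet-Higgins [10] computed $\mathbb ES$. Kratz and León [9] gave a Hermite expansion of the number of specular points in an interval.

The variance asymptotics and the central limit theorem are due to Azaïs, León and Wschebor [1, Theorems 1 and 2], and theirs is the only proof I know. They assume $C^4$ paths. For the limit theorem they also assume that the counts in unit intervals have uniformly bounded fourth moments, which they note holds for $C^{11}$ paths, or for $C^9$ paths under a spectral condition.

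Their variance proof uses an explicit regression on two variables, Taylor expansions at the diagonal, an expansion of a bivariate absolute moment, and a decomposition of the domain of integration. Their limit theorem uses large and small blocks governed by two exponents, separate estimates for the gaps and tails, and a fourth-moment expansion.

General results can replace parts of that argument. Gass and Stecconi [7, Theorem 1.2] give finite fourth moments for $C^5$ paths. The theorems of Orey [11] and Janson [8] reduce the limit theorem to Lindeberg's condition. One must still find the variance, bound it below, and verify that condition.

### What is new

Two observations replace those computations.

1. In Rice's formula for pairs $(x,x+z)$, integrate over $x$ first. This removes one of the two conditioning variables exactly. What remains is a regression on a single variable, whose coefficients we never need to compute.
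2. A block containing many points contains many close pairs. So the same pair formula gives Lindeberg's condition, by Cauchy–Schwarz. No moment of the counts beyond the second is needed.

The complete proof is in Section 2. Apart from elementary facts, it uses only Rice's formula and the standard bounds for Stein's equation. It does not invoke a central limit theorem. The weaker hypotheses, the positivity of $\theta$ and the rate go beyond [1].

### A correction

The constant printed in [1], which we call $\theta_*$, is (1) with the condition $W'(0)=W'(z)$ replaced by $W'(0)=W'(z)=0$. The discrepancy arises because the proof in [1] discards a remainder $R_2$ bounded by a multiple of $k^2(x^2+y^2)$. Specular points typically lie at distance of order $1/k$ from the origin, where this remainder is not small.

Section 3 gives a smooth process with $\theta\ne\theta_*$. The statements of [1] therefore have to be read with the constant (1). With that change they are contained in the theorem above. The coefficient of variation of $S$ is asymptotic to $\sqrt{\theta k}/m_0$; the factor $1/m_0$ is missing in [1].

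Section 4 applies the first observation to the planar variance bound [1, Theorem 4]. Sections 3 and 4 are not needed for the proof of the theorem.

## 2. Proof of the theorem

We use two textbook results.

**Rice's formula** [2, Theorem 3.2]. Let $Y$ be a Gaussian process, not necessarily centered, with $C^1$ paths. Suppose $(Y(x),Y(y))$ has a density whenever $x\neq y$. Then the number $N(I)$ of zeros of $Y$ in an interval $I$ satisfies
$$\mathbb EN(I)=\int_I\rho_1,\qquad \mathbb E[N(I)(N(I)-1)]=\iint_{I^2}\rho_2,$$
where, writing $p_\xi$ for the density of $\xi$,
$$\rho_1(x)=\mathbb E\big[|Y'(x)|\;\big|\;Y(x)=0\big]\,p_{Y(x)}(0),$$
$$\rho_2(x,y)=\mathbb E\big[|Y'(x)Y'(y)|\;\big|\;Y(x)=Y(y)=0\big]\,p_{Y(x),Y(y)}(0,0).$$
Unbounded intervals are covered by monotone convergence.

**Stein's equation** [4, Lemma 2.4]. Let $Z$ be standard normal and $h$ be 1-Lipschitz. Then $f'(x)-xf(x)=h(x)-\mathbb Eh(Z)$ has a bounded solution for which $|f'|\le1$ and $f'$ is 2-Lipschitz. In particular,
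$$|f'(x)-f'(y)|\le2\min(|x-y|,1). \tag{2}$$
The Wasserstein distance $d_W(T,Z)$ is the supremum of $|\mathbb Eh(T)-\mathbb Eh(Z)|$ over such $h$.

**Notation.** Throughout, $k\le1$, and $c,C$ denote positive constants depending only on $\Gamma$ and $\delta$. Put $X=W'$, with covariance $r=-\Gamma''$. For $z\ne0$ we have $|r(z)|<\lambda_2$, since otherwise $X(nz)=\pm X(0)$ for all $n$, contradicting finite dependence. So Rice's formula applies to $Y(x)=X(x)-kx$.

Let $p$ be the density of $X(0)$ and let $m_k=\mathbb E|X'(0)-k|$, so that $m_0\le m_k\le m_0+k$. Since $X(x)$ and $X'(x)$ are independent,
$$\rho_1(x)=m_k\,p(kx),\qquad \mathbb ES=m_k/k=m_0/k+O(1). \tag{3}$$

### Step 1. The pair formula

For $z\neq0$ and $k\geq 0$, put
$$D=\frac{X(z)-X(0)}z,\qquad g_k(z)=\frac{p_D(k)}{|z|}\,\mathbb E\big[|X'(0)-k|\,|X'(z)-k|\;\big|\;D=k\big].$$
The use of divided differences in Rice's formula is classical [5]. Note that $g_0$ is the integrand in (1).

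**Lemma 1.** *For $0<k\le1$ and $0<|z|\le\delta$,*
$$k\int_{\mathbb R}\rho_2(x,x+z)\,dx=g_k(z),\qquad g_k(z)\le C|z|,\qquad |g_k(z)-g_0(z)|\le Ck.$$

*Proof.* By stationarity and a linear change of variables,
$$\rho_2(x,x+z)=\frac{p_{X(0),D}(kx,k)}{|z|}\,\mathbb E\big[|X'(0)-k|\,|X'(z)-k|\;\big|\;X(0)=kx,\ D=k\big].$$
Integrating over $u=kx$ integrates out $X(0)$, which gives the identity.

The variance $2(\lambda_2-r(z))/z^2$ of $D$ is continuous and positive, and tends to $\lambda_4>0$ as $z\to0$. Hence it is at least $c$, so $p_D$ is bounded and Lipschitz uniformly in $z$.

Next, $D$ is the average of $X'$ between $0$ and $z$, and $\|X'(s)-X'(t)\|_2\le\sqrt{\lambda_6}\,|s-t|$. So $X'(0)-D$ and $X'(z)-D$ have $L^2$ norms at most $C|z|$. Write
$$X'(0)-D=A+\alpha D,\qquad X'(z)-D=B+\beta D,$$
with $(A,B)$ independent of $D$. By orthogonality, $\|A\|_2$, $\|B\|_2$, $|\alpha|$ and $|\beta|$ are all at most $C|z|$. Both bounds now follow by Cauchy–Schwarz from
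$$g_k(z)=\frac{p_D(k)}{|z|}\,\mathbb E|(A+\alpha k)(B+\beta k)|.\qquad\square$$

### Step 2. The variance

For $|x-y|>\delta$, independence gives $\rho_2(x,y)=\rho_1(x)\rho_1(y)$. By (3),
$$k\int_{\mathbb R}\rho_1(x)\rho_1(x+z)\,dx=m_k^2\,q(kz),$$
where $q=p*p$ is the $N(0,2\lambda_2)$ density. Since $\operatorname{Var}S=\mathbb ES+\mathbb E[S(S-1)]-(\mathbb ES)^2$, we obtain the exact formula
$$k\operatorname{Var}S=m_k+\int_{-\delta}^{\delta}\big(g_k(z)-m_k^2\,q(kz)\big)\,dz. \tag{4}$$
At $k=0$ the right side equals $\theta$, because $m_0^2q(0)=\lambda_4/\sqrt{\pi^3\lambda_2}$. By Lemma 1, $\theta$ is finite and the right side is $\theta+O(k)$. Thus $\operatorname{Var}S=\theta/k+O(1)$.

### Step 3. Lindeberg's condition

Let $N_j=N([j\delta,(j+1)\delta))$ and $\mu_j=\mathbb EN_j\le C$. Then $S=\sum_{j\in\mathbb Z}N_j$, with convergence in $L^2$ because $S\in L^2$. Subfamilies of $(N_j)$ whose index sets are at distance at least 2 are independent.

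**Lemma 2.** *For every integer $u\ge1$,*
$$\sum_j\mathbb E\big[N_j^2\,\mathbf 1_{N_j\ge u}\big]\le\frac C{ku}.$$

*Proof.* Cut block $j$ into $n$ equal intervals, with counts $N_{j1},\dots,N_{jn}$, and put $P_j=\sum_iN_{ji}(N_{ji}-1)$. By Cauchy–Schwarz, $N_j^2\le n(P_j+N_j)$. Hence $N_j^2\le2nP_j$ whenever $N_j\ge2n$.

The $P_j$ count ordered pairs of points at distance at most $\delta/n$. So Rice's formula and Lemma 1 give
$$\sum_j\mathbb E\big[N_j^2\,\mathbf 1_{N_j\ge2n}\big]\le\frac{2n}k\int_{-\delta/n}^{\delta/n}g_k(z)\,dz\le\frac C{kn}.$$
For $u\ge2$, take $n=\lfloor u/2\rfloor$. For $u=1$, add $\sum_j\mathbb P(N_j=1)\le\mathbb ES\le C/k$ to the bound for $u=2$. $\square$

### Step 4. Positivity of $\theta$

Far from the origin the points are rare, and this forces variance. By (3), we can fix $L>0$, independent of $k$, such that $\mu_j\le1/6$ for all $j\ge\ell:=\lceil L/k\rceil$. Put $S_+=\sum_{j>\ell}N_j$. Using $N_j^2\ge N_j$, then $N_iN_j\ge0$, and finally (3),
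$$\operatorname{Var}S_+\ge\sum_{j>\ell}\mu_j(1-\mu_{j-1}-\mu_j-\mu_{j+1})\ge\frac12\,\mathbb ES_+\ge\frac{m_0}{2k}\int_{(L+2)\delta}^\infty p=\frac ck.$$
The variable $S-N_\ell$ is the sum of $S_+$ and an independent variable, so $\operatorname{Var}(S-N_\ell)\ge c/k$.

Lemma 2 gives $k\,\mathbb EN_\ell^2\le ku^2+C/u$ for every $u$, so $k\,\mathbb EN_\ell^2\to0$. The triangle inequality in $L^2$ now gives $\theta=\lim k\operatorname{Var}S\ge c$.

### Step 5. Normal approximation

We use the usual local-dependence argument of Stein's method (compare [3, 6]), written out in full. Take $k$ small, so that $\sigma^2:=\operatorname{Var}S$ is of order $1/k$. Put $\xi_j=(N_j-\mu_j)/\sigma$ and $T=\sum_j\xi_j$. Define
$$\eta_j=\sum_{|i-j|\le1}\xi_i,\qquad T_j=\sum_{|i-j|>2}\xi_i,\qquad M_j=\sum_{|i-j|\le2}|\xi_i|,\qquad\psi(t)=t^2\min(t,1).$$

Let $f$ solve Stein's equation. The centered variable $\xi_j$ is independent of $T-\eta_j$. Therefore $\sum_j\mathbb E[\xi_j\eta_j]=\mathbb ET^2=1$, and
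$$\mathbb E[\xi_jf(T)]=\mathbb E\big[\xi_j\big(f(T)-f(T-\eta_j)\big)\big]=\int_0^1\mathbb E\big[\xi_j\eta_jf'(T-s\eta_j)\big]\,ds.$$
For $0\le s\le1$, the point $T-s\eta_j$ is within $M_j$ of $T_j$. Moreover, $T_j$ is independent of $\xi_j\eta_j$. Replace $f'(T-s\eta_j)$ by $f'(T_j)$, factor the expectation, and then replace $\mathbb Ef'(T_j)$ by $\mathbb Ef'(T)$. By (2),
$$\big|\mathbb E[\xi_jf(T)]-\mathbb E[\xi_j\eta_j]\,\mathbb Ef'(T)\big|\le2\,\mathbb E\psi(M_j)+2\,\mathbb E[M_j^2]\,\mathbb E\min(M_j,1)\le4\,\mathbb E\psi(M_j).$$
The last inequality holds because two increasing functions of $M_j$ have nonnegative covariance.

Sum over $j$, using $\psi(M_j)\le125\sum_{|i-j|\le2}\psi(|\xi_i|)$ and $|\xi_j|\le\max(N_j,\mu_j)/\sigma$. Stein's equation gives
$$d_W(T,Z)\le\frac C{\sigma^3}\sum_j\Big(\mu_j^3+\mathbb E\big[N_j^2\min(N_j,\sigma)\big]\Big).$$
We have $\sum_j\mu_j^3\le C\,\mathbb ES\le C/k$ and $\min(N_j,\sigma)\le\sum_{u=1}^{\lceil\sigma\rceil}\mathbf 1_{N_j\ge u}$. So, by Lemma 2,
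$$d_W(T,Z)\le\frac C{k\sigma^3}\sum_{u=1}^{\lceil\sigma\rceil}\frac1u\le C\sqrt k\,\log\frac1k.$$

Finally, by (3) and Step 2,
$$\frac{S-m_0/k}{\sqrt{\theta/k}}=(1+O(k))\,T+O(\sqrt k),$$
where both error terms are deterministic. This changes the Wasserstein distance by $O(\sqrt k)$, and the theorem is proved. $\blacksquare$

## 3. The correction is necessary

**Proposition 3.** *There is a process satisfying the hypotheses of the theorem, with $C^\infty$ paths and $\delta=1$, for which $\theta>\theta_*$.*

*Proof.* Fix $z\neq0$, abbreviate $r=r(z)$, and put
$$U=\tfrac12\big(X'(z)+X'(0)\big),\qquad V=\tfrac12\big(X'(z)-X'(0)\big).$$
Then $X'(0)X'(z)=U^2-V^2$. The pairs $(U,\,X(z)-X(0))$ and $(V,\,X(z)+X(0))$ are uncorrelated, hence independent.

Given $X(0)=X(z)$, the variables $U$ and $V$ are therefore independent and centered, with respective variances
$$a\le\tfrac12(\lambda_4-r''),\qquad b=\tfrac12(\lambda_4+r'').$$
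Conditioning also on $X(z)+X(0)=0$ leaves $a$ unchanged and lowers $b$ by
$$d=\frac{(r')^2}{2(\lambda_2+r)}.$$
Let $F(a,b)=\mathbb E|aZ_1^2-bZ_2^2|$, with $Z_1,Z_2$ independent standard normal. Then
$$\theta-\theta_*=\int_{-\delta}^\delta\frac{F(a,b)-F(a,b-d)}{\sqrt{4\pi(\lambda_2-r)}}\,dz. \tag{5}$$

The function $F$ is 1-Lipschitz in $b$. For $b>0$, its derivative
$$\partial_bF=\mathbb E\big[Z_2^2\operatorname{sgn}(bZ_2^2-aZ_1^2)\big]$$
is a continuous nonincreasing function of $a/b$. At $a=b$ it equals $\frac12\mathbb E|Z_2^2-Z_1^2|=2/\pi$. Hence there is $\gamma>1$ such that $\partial_bF\ge1/2$ whenever $a/b\le\gamma$.

Now fix a nonzero smooth covariance $\Gamma_0$ supported in $[-1,1]$, such as the autocorrelation of a bump function. For small $\varepsilon>0$, take
$$\Gamma(z)=\Gamma_0(z)+\varepsilon^3\,\Gamma_0(z/\varepsilon).$$
With $r_0=-\Gamma_0''$, we have $r(z)=r_0(z)+\varepsilon r_0(z/\varepsilon)$, and $\lambda_4$ is of order $1/\varepsilon$. In the rest of this proof, constants depend only on $\Gamma_0$. We have
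$$\lambda_2\le C,\qquad |r'|\le C,\qquad \lambda_2+r\ge r_0(0)+r_0(z)\ge c.$$

*The range $|z|\le\varepsilon$.* By Cauchy–Schwarz,
$$d\le C|r'|=C\,\big|\operatorname{Cov}(X'(0),X(z)-X(0))\big|\le C\sqrt{\lambda_4(\lambda_2-r)}.$$
So the integrand in (5) is $O(\varepsilon^{-1/2})$, and this range contributes $O(\varepsilon^{1/2})$.

*The range $\varepsilon<|z|\le1$.* Here $r=r_0$, so $a\le\lambda_4/2+C$ and $b-d\ge\lambda_4/2-C$. For small $\varepsilon$ this gives $a/(b-d)\le\gamma$. The numerator in (5) is then at least $d/2$, and the integrand is at least $c\,r_0'(z)^2$.

Therefore $\liminf_{\varepsilon\to0}(\theta-\theta_*)\ge c\int_{-1}^1r_0'(z)^2\,dz>0$. $\square$

## 4. The same computation in the plane

For a random surface, [1, Theorem 4] gives $\operatorname{Var}S=O(k^{-2})$, with the main estimate deferred to the long version of that paper. Steps 1 and 2 give the following sharper statement.

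**Proposition 4.** *Let $W$ be a nonzero centered stationary Gaussian field on $\mathbb R^2$ with $C^3$ paths, whose covariance vanishes for $|z|>\delta$. Let $S=\#\{x:\nabla W(x)=kx\}$. Then $\operatorname{Var}S=\theta_2k^{-2}+O(k^{-1})$, where $\theta_2$ is the right side of (6) below at $k=0$.*

*Proof.* Put $X=\nabla W$, so that $X'$ is the Hessian. The spectral measure has a density, so it gives no mass to the zero set of a nonzero real-analytic function. It follows that $(X(0),X(z))$ is nondegenerate for $z\ne0$, and that $X'(0)e$ is nondegenerate for every unit vector $e$.

Since $Y(x)=X(x)-kx$ has $C^2$ paths and nondegenerate two-point distributions, Rice's formula holds with $|\det Y'|$ in place of $|Y'|$ [2, Theorems 6.2 and 6.3, Proposition 6.5].

Put $e=z/|z|$ and
$$D=\frac{X(z)-X(0)}{|z|}=\int_0^1X'(tz)e\,dt.$$
Integrating out $X(0)$ as in Steps 1 and 2 gives
$$k^2\operatorname{Var}S=m_k+\int_{|z|\le\delta}\big(g_k(z)-m_k^2\,q(kz)\big)\,dz. \tag{6}$$
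Here $q=p_{X(0)}*p_{X(0)}$, $\;m_k=\mathbb E|\det(X'(0)-kI)|=m_0+O(k)$, and
$$g_k(z)=\frac{p_D(ke)}{|z|^2}\,\mathbb E\Big[\prod_{y\in\{0,z\}}|\det(X'(y)-kI)|\;\Big|\;D=ke\Big].$$

The covariance matrix of $D$ extends continuously to $(|z|,e)\in[0,\delta]\times\mathbb S^1$ and is nonsingular there. Its inverse is therefore bounded.

As is usual near the diagonal (see [7]), we compute the determinants in the positively oriented orthonormal basis $(e,e^\perp)$. Given $D=ke$,
$$\det(X'(y)-kI)=\det\big(X'(y)e-D,\ \ X'(y)e^\perp-ke^\perp\big).$$
Before conditioning, the first column has $L^2$ norm $O(|z|)$. After regression on $D$ and substitution of $D=ke$, each column is a Gaussian vector that is affine in $k$. The coefficients have $L^4$ norm $O(|z|)$ for the first column and $O(1)$ for the second.

Hölder's inequality now gives $g_k(z)\le C$ and $|g_k(z)-g_0(z)|\le Ck$. So the right side of (6) is $\theta_2+O(k)$. $\square$
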